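\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{About the Widths of P-Wave All-Charm Tetraquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decays of the P-wave $cc\bar c\bar c$ tetraquarks with $J^{PC}=3^{--},2^{--},1^{--}$. If spin-orbit and tensor forces are neglected, their nine rates into $J/\psi\,\chi_{c0,1,2}$ depend on two numbers, whatever the four-body wave function. In particular, $\Gamma(2^{--}\to J/\psi\,\chi_{c1})/\Gamma(3^{--}\to J/\psi\,\chi_{c2})$ lies between $3/4$ and $6/7$. With oscillator wave functions we obtain the Born rates for quark rearrangement in closed form, for every radial quantum number. For the $4P$ states, four choices of the tetraquark size give total widths of 7 to 37 MeV, against a recent estimate of 0.6 MeV. The rate into $J/\psi\,\chi_c(2P)$ is very sensitive to the size. The rate into $J/\psi\,\chi_c(1P)$ is more stable, 1 to 3 MeV, and leads to four muons and a photon.
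\end{abstract}

\section{Introduction}

The LHC experiments have established a family of all-charm tetraquarks, $X(6600)$, $X(6900)$ and $X(7100)$ \cite{LHCb,ATLAS,CMS}, with $J^{PC}=2^{++}$ \cite{CMSspin}. In the diquark-antidiquark picture they have P-wave partners. A search for these requires their widths and decay modes.

Garcia Tecocoatzi, Maiani, Santopinto, Riquer and Rivero-Acosta \cite{source} have recently placed the $4P$ states of total quark spin $S=2$, denoted by $\chi_{ccJ}$, at $7.375$, $7.324$ and $7.234$ GeV for $J=3,2,1$. Applying the $c\bar c$ annihilation mechanism of Ref.~\cite{Becchi}, they estimate a width of about $0.6$ MeV. Open charm takes 75\% of it. The remaining 25\% goes into $J/\psi\,\chi_{c2}(2P)$ for the $3^{--}$ and into $J/\psi\,\chi_{c1}(2P)$ for the $2^{--}$.

The four quarks can also rearrange into two charmonia without annihilating. For negative parity and $J\le1$, relative rates have been estimated from Fierz identities \cite{Chen}. The quark exchange model \cite{BS} has been applied to the $1S$, $2S$ and $1P$ levels \cite{Liu}. Complex scaling gives $2^{--}$ and $3^{--}$ resonances at $7.0$--$7.2$ GeV with widths of $2$--$92$ MeV \cite{WuZhu}, a calculation which leaves out annihilation and does not give partial widths. We know of no calculation of the rearrangement rates of the $4P$ states.

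In this article we obtain three results.
\begin{itemize}
\item Relations and bounds among the rates, valid for any wave function and to all orders in the central and spin-spin forces (Sect.~\ref{sec:spin}). They include the D wave of the final state, and they exclude the equality of the $3^{--}$ and $2^{--}$ branching fractions stated in Ref.~\cite{source}.
\item The leading annihilation width into light quarks, which is $9/2$ times that of Ref.~\cite{source} for the same input (Sect.~\ref{sec:rates}).
\item Closed expressions for the Born rates into the four two-charmonium multiplets open at the $4P$ mass (Sect.~\ref{sec:rates}). With the tetraquark wave function of Ref.~\cite{source}, the total width becomes $7.6$ MeV.
\end{itemize}
The first result follows from symmetry. The absolute widths are model estimates, whose limits we discuss at the end of Sect.~\ref{sec:rates}.

\section{Model}

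We label the quarks by $1,2$ and the antiquarks by $3,4$. For $S=2$ every pair has spin 1, so that the spin-spin interaction acts as a central potential. In this sector we take
\begin{align}
V&=-\frac34\sum_{i<j}\bm T_i\!\cdot\!\bm T_j\,u(r_{ij})
+\frac{\pi\alpha_s}{m^2}\Big(1-i\,\frac{n_f\alpha_s}{6}\Big)\sum_{i=1,2}\ \sum_{j=3,4}P_8^{ij}\,\delta^3(\bm r_{ij}),\label{V}\\
u(r)&=-\frac{\kappa}{r}+\sigma r+\frac{8\pi\alpha_s}{9m^2}\,\delta^3(\bm r),\qquad \kappa=\frac43\alpha_s .
\end{align}
Here $\bm T_i$ are the color generators and $P_8^{ij}$ projects a pair on the color octet. The last term of \eqref{V} is the annihilation of a $^3S_1$ octet pair through one gluon \cite{BBL}. Its real part describes $c\bar c\to c\bar c$ and its imaginary part $c\bar c\to q\bar q$, with $n_f=3$. As in Ref.~\cite{source},
\begin{equation}
\alpha_s=0.33,\qquad \sigma=0.18~\text{GeV}^2,\qquad m=1.447~\text{GeV}.
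\end{equation}

We omit spin-orbit and tensor forces, and therefore place each multiplet at its centre of gravity. The $4P$ masses quoted above give $M=7.330$ GeV. For $J/\psi$, $\psi(2S)$, $\chi_c(1P)$, $\chi_c(2P)$ and $\chi_c(1F)$ we use $3.097$, $3.686$, $3.525$, $3.930$ and $4.025$ GeV \cite{PDG,source,BGS}.

Both final charmonia, $A$ and $B$, are spin triplets, and $C=-1$ requires the sum $l_A+l_B$ of their orbital momenta to be odd. The open channels and their momenta are
\begin{equation}
\begin{array}{lll@{\qquad}lll}
(a)&J/\psi\,\chi_c(1P),&p=1.569~\text{GeV};&(b)&J/\psi\,\chi_c(2P),&p=1.036~\text{GeV};\\
(c)&\psi(2S)\,\chi_c(1P),&p=0.658~\text{GeV};&(d)&J/\psi\,\chi_c(1F),&p=0.860~\text{GeV}.
\end{array}\label{channels}
\end{equation}

\section{Rearrangement with Jacobi coordinates}\label{sec:jacobi}

We use the symmetric coordinates familiar from Ref.~\cite{WI},
\begin{equation}
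\bm x=\tfrac12(\bm r_1+\bm r_3-\bm r_2-\bm r_4),\quad
\bm y=\tfrac12(\bm r_1+\bm r_4-\bm r_2-\bm r_3),\quad
\bm z=\tfrac12(\bm r_1+\bm r_2-\bm r_3-\bm r_4).
\end{equation}
Then $\bm r_{12},\bm r_{34}=\bm x\pm\bm y$, $\ \bm r_{13},\bm r_{24}=\bm z\pm\bm y$ and $\bm r_{14},\bm r_{23}=\bm z\pm\bm x$. The vector $\bm z$ joins diquark and antidiquark, while $\bm x$ joins the mesons $(13)$ and $(24)$.

The $nP$ state of Ref.~\cite{source} has color $\bar{\bf 3}\otimes{\bf 3}$. With $N=n-1$ and a Cartesian index $b$, its spatial wave function is
\begin{align}
\Phi_b&=g_\nu(x)\,g_\nu(y)\,\psi_{N,b}(\bm z),\qquad g_\nu(x)=(\nu^2/\pi)^{3/4}e^{-\nu^2x^2/2},\label{Phi}\\
\psi_{N,b}&=\Big[\frac{N!}{(5/2)_N}\Big]^{1/2}\sqrt2\,\beta z_b\,L_N^{3/2}(\beta^2z^2)\,g_\beta(z),\nonumber
\end{align}
where $(a)_N=\Gamma(a+N)/\Gamma(a)$ and $\nu=\sqrt2\times0.37$ GeV.

Ref.~\cite{source} uses $\beta=0.72$ GeV for all $n$. For $n=4$, the expectation value of its pointlike diquark Hamiltonian in $\psi_{N,b}$ is
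\begin{equation}
M(\beta)=4m+\frac{17\beta^2}{4m}-0.588\,\kappa\beta+2.648\,\frac{\sigma}{\beta}.
\end{equation}
This equals $7.79$ GeV at $\beta=0.72$ GeV. It is stationary at $\beta=0.45$ GeV, where it equals $7.326$ GeV and reproduces the $4P$ mass. We therefore prefer $\beta=0.45$ GeV, and give results for both values and for two intermediate ones.

The amplitude for decay into $A$ and $B$ with relative momentum $\bm p$, and the rate, are
\begin{equation}
\mathcal M=2\,\langle A_{13}B_{24};\bm p\,|\,V_{12}+V_{34}+V_{14}+V_{23}\,|\chi_{cc}\rangle,\qquad
\Gamma=\frac{p\,E_AE_B}{\pi M}\int\frac{d\Omega}{4\pi}\,\overline{|\mathcal M|^2}.\label{golden}
\end{equation}
The factor 2 comes from the normalized antisymmetrizer $\frac12(1-P_{12})(1-P_{34})$ of the final state. The bar denotes the sum over final and average over initial polarizations. As in the quark exchange model \cite{BS,Liu}, the Born approximation consists in using \eqref{Phi} for the decaying state. We keep the real part of $V$ in \eqref{golden}.

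Let $|1\rangle$ be the color state with $(13)$ and $(24)$ in singlets, so that $\langle1|\bar33\rangle=1/\sqrt3$. We have $\bm T_1\!\cdot\!\bm T_2=-2/3$ on $|\bar33\rangle$, $(\bm T_2+\bm T_4)|1\rangle=0$ and $P_8^{14}=\frac23(\bm T_1\!\cdot\!\bm T_4+\frac43)$. Hence
\begin{equation}
\langle1|\bm T_1\!\cdot\!\bm T_4|\bar33\rangle=-\langle1|\bm T_1\!\cdot\!\bm T_2|\bar33\rangle=\frac{2}{3\sqrt3},\qquad
\langle1|P_8^{14}|\bar33\rangle=\frac{4}{3\sqrt3},
\end{equation}
and likewise for the pairs $(23)$ and $(34)$. The operator in \eqref{golden} reduces to
\begin{equation}
\frac1{\sqrt3}\int\!\frac{d^3q}{(2\pi)^3}\,e^{i\bm q\cdot\bm x}\big[U_z(q)\cos\bm q\!\cdot\!\bm z-U_y(q)\cos\bm q\!\cdot\!\bm y\big],
\end{equation}
\begin{equation}
U_{z,y}=\frac{4\pi\kappa}{q^2}+\frac{8\pi\sigma}{q^4}+D_{z,y},\qquad
D_y=-\frac{8\pi\alpha_s}{9m^2},\qquad D_z=D_y+\frac{8\pi\alpha_s}{3m^2}.\label{U}
\end{equation}
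The last term of $D_z$ is the process $c\bar c\to g^*\to c\bar c$ considered in Ref.~\cite{source}. The integral over $\bm x$ is Gaussian and gives
\begin{equation}
\mathcal M=\frac{2}{\sqrt3}\Big(\frac{\nu^2}{\pi}\Big)^{3/4}\!\int\! d^3q\;w(\bm q-\bm p)\,\big[U_zG_z-U_yG_y\big],\qquad
w(\bm q)=\frac{e^{-q^2/2\nu^2}}{(2\pi\nu^2)^{3/2}}.\label{master}
\end{equation}
The form factors are
\begin{equation}
G_z=\langle AB|\cos\bm q\!\cdot\!\bm z\,|g_\nu\psi_{N,b}\rangle,\qquad
G_y=\langle AB|\cos\bm q\!\cdot\!\bm y\,|g_\nu\psi_{N,b}\rangle,
\end{equation}
with both states normalized in $d^3y\,d^3z$. Since $G_z-G_y=O(q^2)$, the integral \eqref{master} converges at $q=0$.

\section{Decays into $\psi\,\chi_{cj}$}\label{sec:spin}

This section uses neither the potential \eqref{V}, nor the wave function \eqref{Phi}, nor the Born approximation. We assume only that the Hamiltonian conserves $P$, $C$, the total orbital momentum $L$ and the total spin $S$. Color sextets, many-body confining forces, spin-spin forces and final state interactions are all allowed. As an indication of the accuracy, the $2^{--}$ resonance of Ref.~\cite{WuZhu}, computed with spin-orbit and tensor forces, is 95\% $S=2$. The recoupling method is that of heavy quark spin symmetry \cite{IW,CW}.

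Take a multiplet with $L=1$, $S=2$, $P=C=-1$, a vector charmonium $\psi(kS)$ and a triplet $\chi_{cj}(k'P)$. Parity makes the relative orbital momentum $\ell$ of the mesons even, and $L=1$ leaves $\ell=0,2$. Four spins $1/2$ couple to $S=2$ in one way only. By the Wigner-Eckart theorem there is therefore one amplitude for each $\ell$, and the two do not interfere in the integrated rate. Thus
\begin{equation}
\Gamma_{Jj}\equiv\Gamma(\chi_{ccJ}\to\psi\,\chi_{cj})=s_{Jj}\,\Gamma_S+d_{Jj}\,\Gamma_D,\qquad \Gamma_S,\Gamma_D\ge0.\label{two}
\end{equation}
The weights are derived in Appendix~\ref{app:spin} and listed in Tab.~\ref{tab:spin}.

\begin{table}[htb]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|ccc|ccc|}
\hline
$J^{PC}$&$s_{J0}$&$s_{J1}$&$s_{J2}$&$d_{J0}$&$d_{J1}$&$d_{J2}$\\ \hline
$3^{--}$&0&0&1&1/5&9/20&7/20\\
$2^{--}$&0&3/4&1/4&1/20&3/10&13/20\\
$1^{--}$&5/9&5/12&1/36&1/180&7/60&79/90\\ \hline
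\end{tabular}
\caption{\footnotesize Shares of $\chi_{c0}$, $\chi_{c1}$ and $\chi_{c2}$ in the S-wave and D-wave decays.}\label{tab:spin}
\end{table}

The sum over $j$ equals $\Gamma_S+\Gamma_D$ for every $J$. The nine rates obey seven linear relations, among them
\begin{equation}
\Gamma_{21}=\frac34\,\Gamma_{32}+\frac1{12}\,\Gamma_{31},\qquad \Gamma_{30}=\frac49\,\Gamma_{31}.\label{sumrule}
\end{equation}
A ratio of two rates is monotonic in $\Gamma_D/\Gamma_S$, so that
\begin{equation}
\frac34\le\frac{\Gamma_{21}}{\Gamma_{32}}\le\frac67,\qquad
\frac13\le\frac{\Gamma_{22}}{\Gamma_{21}}\le\frac{13}{6},\qquad
\frac7{18}\le\frac{\Gamma_{11}}{\Gamma_{21}}\le\frac59.\label{bounds}
\end{equation}
The end points correspond to pure S or pure D wave, so symmetry alone cannot narrow these intervals. Ref.~\cite{source} has $\Gamma_{21}/\Gamma_{32}=1$ and no decay of the $2^{--}$ into $J/\psi\,\chi_{c2}$. Both values lie outside \eqref{bounds}.

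If spin-spin forces and annihilation are neglected as well, the same two numbers govern the other four P-wave states of two spin-1 diquarks. All seven states then share one color-space wave function. In terms of the meson spins $|s_A,s_B\rangle$, the $S=1$ state is an equal mixture of $|1,0\rangle$ and $|0,1\rangle$, and the $S=0$ state is $|0,0\rangle$ with probability $3/4$ \cite{MPPR}. With $\Gamma_+=\Gamma_S+\Gamma_D$, we find
\begin{align}
\Gamma(J^{-+}\to\psi\,h_c)&=\tfrac12\Gamma_+,&
\Gamma(J^{-+}\to\eta_c\,\chi_{cj})&=\tfrac12\big(\delta_{Jj}\Gamma_S+d'_{Jj}\Gamma_D\big),\nonumber\\
\Gamma(1^{--}_{S=0}\to\eta_c\,h_c)&=\tfrac34\Gamma_+,&
\Gamma(1^{--}_{S=0}\to\psi\,\chi_{cj})&=\tfrac{2j+1}{36}\,\Gamma_+,
\end{align}
where $d'_{Jj}$ is given in Appendix~\ref{app:spin}. Charge conjugation for $S=2$ shows that the common color-space amplitude vanishes when $l_A+l_B$ is even. In this limit none of the seven states decays into $J/\psi\,J/\psi$, including the three with $C=+1$.

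\section{Rates}\label{sec:rates}

\noindent{\bf Annihilation into light quarks.}
In the state \eqref{Phi}, each of the four $c\bar c$ pairs is an octet with probability $2/3$, and all have the same overlap probability $\rho=\av{\delta^3(\bm r_{13})}$. The imaginary part of \eqref{V} gives
\begin{equation}
\Gamma_{\rm ann}=-2\,\text{Im}\av{V}=4\cdot\frac23\cdot\frac{n_f\pi\alpha_s^2}{3m^2}\,\rho=\frac{8\pi\alpha_s^2}{3m^2}\,\rho .\label{ann}
\end{equation}
This is the whole annihilation width at order $\alpha_s^2$ and lowest order in the quark velocity \cite{BBL}. For $n=4$, with $\lambda=\nu^2/\beta^2$, the overlap computed in Ref.~\cite{source} reads
\begin{equation}
\rho=\Big(\frac{\nu^2}{\pi}\Big)^{3/2}\,\frac{1+\frac{27}{2}\lambda^2+\frac{189}{8}\lambda^4+\frac{105}{16}\lambda^6}{(1+\lambda)^{17/2}}.
\end{equation}

In units of $4\pi\alpha_s^2\rho/3m^2$, the rate per flavor in \eqref{ann} is $4\cdot\frac23\cdot\frac14$. In Ref.~\cite{source}, where $2m$ is set to $m_{J/\psi}$, it is $\frac23\cdot\frac29$. The ratio is $9/2$. A factor 4 counts the pairs, and a factor $9/8$ comes from summing over final colors in place of projecting on two singlet mesons.

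\medskip
\noindent{\bf Rearrangement.}
We describe the charmonia by oscillator functions with a common parameter $\gamma/\sqrt2$. We take $\gamma=0.72$ GeV, so that $\gamma/\sqrt2=0.51$ GeV is close to the value $0.5$ GeV of Ref.~\cite{BGS}. Define
\begin{equation}
\theta=\frac{\gamma^2-\beta^2}{\gamma^2+\beta^2},\qquad \tau=\frac{\gamma^2-\nu^2}{\gamma^2+\nu^2},
\end{equation}
and the polynomials
\begin{align}
Q(s)&=\sum_{i=0}^N\binom{N+3/2}{N-i}\,\theta^{N-i}\,\frac{(1-\theta)^is^i}{i!},\qquad Q_k=\Big(1-\frac{d}{ds}\Big)^kQ,\label{Q}\\
R(s)&=\tfrac52(1+\theta)\,Q_1-\tfrac52\,Q-(1+\theta)\,s\,Q_2 .\label{R}
\end{align}
For a polynomial $F$, with $P_\ell$ the Legendre polynomial, let
\begin{equation}
\av{F}^{z}_\ell=\int\! d^3q\;w(\bm q-\bm p)\,U_z(q)\,e^{-s}F(s)\,P_\ell(\hat{\bm q}\cdot\hat{\bm p}),\qquad s=s_z\equiv\frac{q^2}{2(\gamma^2+\beta^2)}.\label{avg}
\end{equation}
We define $\av{F}^y_\ell$ in the same way, with $U_y$ and $s=s_y\equiv q^2/[2(\gamma^2+\nu^2)]$. Both integrals are given in closed form in Appendix~\ref{app:int}.

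Inserting the form factors of Appendix~\ref{app:ff} in \eqref{master}, we obtain for channels $(a)$, $(b)$, $(c)$ and any $N$
\begin{align}
\Gamma_S&=K\,c\,A_0^2,& A_0&=\av{T-\tfrac23s\,(T-T')}^z_0-\av{T(0)-e_0\,\omega s}^y_0,\label{GS}\\
\Gamma_D&=\tfrac29K\,c\,A_2^2,& A_2&=-2\av{s\,(T-T')}^z_2+e_2\,\omega\av{s}^y_2 .\label{GD}
\end{align}
Here $T'=dT/ds$, $\ \omega=(1+\tau)Q(0)$,
\begin{equation}
K=\frac{2\,p\,E_AE_B}{3\pi M}\Big(\frac{\nu^2}{\pi}\Big)^{3/2}(1-\tau^2)^{3/2}(1-\theta^2)^{5/2}\,\frac{N!}{(5/2)_N},
\end{equation}
and
\begin{equation}
\begin{array}{c|cccc}
&T&c&e_0&e_2\\ \hline
(a)&Q&1&0&0\\
(b)&R+\frac52\tau Q&1/10&5/3&2\\
(c)&R+\frac12\tau Q&1/6&1/3&-2
\end{array}\label{Ttable}
\end{equation}
Channel $(d)$ proceeds with $\ell=2,4$, and
\begin{align}
\Gamma_{(d)}&=\tfrac23K\big(\tfrac{14}{45}B_2^2+\tfrac{8}{105}B_4^2\big),\label{GF}\\
B_2&=(1+\theta)\av{\tfrac37s^2Q_3-\tfrac32sQ_2}^z_2+\tfrac32\,\omega\av{s}^y_2,\qquad
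B_4=(1+\theta)\av{s^2Q_3}^z_4 .\nonumber
\end{align}

The $4P$ widths are reported in Tab.~\ref{tab:widths}. Combined with Tab.~\ref{tab:spin}, they give the branching fractions of Tab.~\ref{tab:br}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c||c|}
\hline
$\beta$ (GeV)&$\bm{0.45}$&0.50&0.60&0.72&Ref.~\cite{source}\\ \hline
$J/\psi\,\chi_c(1P)$&$2.25+0.41$&$3.21+0.09$&$2.68+0.05$&$0.77+0.15$&--\\
$J/\psi\,\chi_c(2P)$&$9.41+0.66$&$1.09+0.48$&$4.07+0.03$&$1.51+0.04$&0.15\\
$\psi(2S)\,\chi_c(1P)$&$7.92+0.15$&$0.63+0.10$&$28.3+0.00$&$3.02+0.04$&--\\
$J/\psi\,\chi_c(1F)$&0.50&0.34&0.04&0.01&--\\
annihilation&1.13&1.30&1.65&2.06&0.45\\ \hline
total&$\bm{22}$&7.2&37&7.6&0.6\\ \hline
\end{tabular}
\caption{\footnotesize Widths (MeV) of the $4P$, $S=2$ states. The first three rows show $\Gamma_S+\Gamma_D$. The digits allow the calculation to be checked and do not indicate its physical accuracy.}\label{tab:widths}
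\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c||c|}
\hline
$\beta$ (GeV)&$\bm{0.45}$&0.50&0.60&0.72&Ref.~\cite{source}\\ \hline
$3^{--}\to J/\psi\,\chi_{c2}(1P)$&0.11&0.45&0.07&0.11&--\\
$3^{--}\to\psi(2S)\,\chi_{c2}(1P)$&0.36&0.09&0.77&0.40&--\\
$3^{--}\to J/\psi\,\chi_{c2}(2P)$&0.43&0.17&0.11&0.20&0.25\\
$2^{--}\to J/\psi\,\chi_{c1}(2P)$&0.32&0.13&0.08&0.15&0.25\\
annihilation&0.05&0.18&0.04&0.27&0.75\\ \hline
$3^{--}\to4\mu\,\gamma\quad(10^{-4})$&0.8&3.2&0.5&0.9&--\\
$2^{--}\to4\mu\,\gamma\quad(10^{-4})$&1.2&4.9&0.8&1.3&--\\ \hline
\end{tabular}
\caption{\footnotesize Branching fractions. The last two rows refer to channel $(a)$, with $B(\chi_{c0,1,2}\to J/\psi\,\gamma)=0.014,\,0.343,\,0.195$ and $B(J/\psi\to\mu^+\mu^-)=0.0596$ \cite{PDG}.}\label{tab:br}
\end{table}

We note the following.
\begin{itemize}
\item In all four cases the width is more than ten times that of Ref.~\cite{source}, and two-charmonium channels take more than 70\% of it.
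\item The process $c\bar c\to g^*\to c\bar c$ is a small part of the amplitude. Keeping only this term in \eqref{U}, at $\beta=0.72$ GeV, gives $0.036$ MeV for channel $(b)$ in place of $1.56$ MeV.
\item The S-wave amplitudes of channels $(b)$ and $(c)$ change sign near $\beta=0.5$ GeV (Tab.~\ref{tab:amp}). Their rates cannot be predicted without an accurate radial wave function. A similar sensitivity to nodes has been found for S-wave tetraquarks \cite{nodes}.
\item The rate into $J/\psi\,\chi_c(1P)$ stays between $2.7$ and $3.3$ MeV in the first three columns. This channel, absent from Ref.~\cite{source}, can be fully reconstructed as $J/\psi\,J/\psi\,\gamma$. We suggest it for a first search.
\end{itemize}

The four columns sample the model dependence and are not bounds. We have used one size for all charmonia and omitted relativistic corrections other than the contact terms. Fine structure changes the phase space of channel $(c)$ appreciably, and opens parts of $\psi(1D)\,\chi_c(1P)$, whose average threshold is $7.35$ GeV. Moreover, the same approximation gives about 40 MeV for $X(6600)\to J/\psi\,J/\psi$,\footnote{For a $2S$ state of mass $6.593$ GeV, with the stationary value $\beta=0.565$ GeV, one has $\Gamma=K\big(\av{F}^z_0-\av{F(0)}^y_0\big)^2$, where $F=\frac32\theta+(1-\theta)s$ and the last two factors of $K$ are replaced by $\frac23(1-\theta^2)^{3/2}$.} while the measured total width is about 450 MeV \cite{CMS}. The absolute scale of Tab.~\ref{tab:widths} may therefore be too low, even by an order of magnitude.

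\section{$\chi_{cc2}(7.324)$ and the $X(3872)$}

Ref.~\cite{source} proposes to identify the $\chi_{c1}(2P)$ as the particle recoiling against the $J/\psi$ in $\chi_{cc2}$ decay. Eq.~\eqref{bounds} adds two points to this proposal.

First, the $\chi_{c1}(2P)$ is accompanied by the $\chi_{c2}(2P)$, with at least one third of its rate. A recoil peak at $3.92$--$3.94$ GeV is thus expected from the known $\chi_{c2}(3930)$, wherever the $\chi_{c1}(2P)$ lies. Such a peak would identify the $\chi_{c1}(2P)$ only after the spin-2 part is separated, for instance through its decay into $D\bar D$.

Second, the hypothesis $X(3872)=\chi_{c1}(2P)$ leads to a definite ratio. Eq.~\eqref{two} compares rates at equal momenta. With the tetraquark masses of Ref.~\cite{source} and the measured meson masses, $3.9225$ and $3.8716$ GeV \cite{PDG}, the two relevant momenta happen to be nearly equal:
\begin{equation}
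p\big(\chi_{cc3}\to J/\psi\,\chi_{c2}(3930)\big)=1.124~\text{GeV},\qquad
p\big(\chi_{cc2}\to J/\psi\,X(3872)\big)=1.121~\text{GeV}.
\end{equation}
If the two mesons belong to one $2P$ multiplet, the symmetry limit gives
\begin{equation}
0.75\le\frac{\Gamma\big(\chi_{cc2}\to J/\psi\,X(3872)\big)}{\Gamma\big(\chi_{cc3}\to J/\psi\,\chi_{c2}(3930)\big)}\le0.86 .\label{test}
\end{equation}
If the $X(3872)$ contains this $c\bar c$ state with probability $Z$, and is produced only through it, both limits are multiplied by $Z$.

We have not computed the spin-orbit and tensor corrections to \eqref{test}. They are formally of order $v^2$, but can be large if the S-wave amplitude is close to its zero. This can be checked experimentally, since Tab.~\ref{tab:spin} gives
\begin{equation}
\frac{\Gamma_D}{\Gamma_S}=\frac{20\,\Gamma_{31}}{9\,\Gamma_{32}-7\,\Gamma_{31}},
\end{equation}
and a suppressed S wave would make the decay $\chi_{cc3}\to J/\psi\,\chi_{c1}(2P)$ prominent.

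\appendix

\section{Spin weights}\label{app:spin}

Let $\bm s$ and $\bm l$ be the spin and orbital momentum of the $\chi_{cj}$. The product $\bm s\cdot\bm l$ has eigenvalues $t_j=-2,-1,1$ for $j=0,1,2$. For $\ell=0$ we have $\bm l=\bm L$, and the recoupling of three unit angular momenta gives
\begin{equation}
s_{Jj}=5\,(2j+1)\begin{Bmatrix}1&1&2\\1&J&j\end{Bmatrix}^2 .
\end{equation}
The row $J=1$, with ratios $20:15:1$, is the recoupling already met in the decay of a D-wave vector bottomonium into $\chi_{bj}\,\omega$ \cite{GMS}.

For $\ell=2$ we split the projector on $j$ into parts of rank 0, 1 and 2 in $\bm l$:
\begin{equation}
\Pi_j=\frac{2j+1}{9}+\frac{(2j+1)\,t_j}{12}\,\bm s\cdot\bm l+\Pi_j^{(2)} .
\end{equation}
The coefficients follow by taking traces, with $\text{Tr}\,1=9$ and $\text{Tr}\,(\bm s\cdot\bm l)^2=12$. In the orbital multiplet $(l=1,\ell)\,L=1$, a rank-$k$ tensor made of $\bm l$ acts as $g_k$ times the same tensor made of $\bm L$. For $\ell=0$, $g_k=1$. For $\ell=2$, the state $L_z=1$ contains $l_z=1,0,-1$ with probabilities $\frac1{10},\frac3{10},\frac6{10}$. Therefore
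\begin{equation}
g_1=\av{l_z}=-\tfrac12,\qquad g_2=\av{3l_z^2-2}=\tfrac1{10}.
\end{equation}

Call $a_1$ and $a_2$ the expectation values of the rank-1 and rank-2 parts for $\ell=0$, so that $a_1=(2j+1)\,t_j\av{\bm s\cdot\bm L}/12$. Then
\begin{equation}
s_{Jj}=\frac{2j+1}{9}+a_1+a_2,\qquad d_{Jj}=\frac{2j+1}{9}-\frac{a_1}{2}+\frac{a_2}{10}.
\end{equation}
Eliminating $a_2$,
\begin{equation}
d_{Jj}=\frac1{10}\Big[s_{Jj}+(2j+1)\big(1-\tfrac12\,t_j\av{\bm s\cdot\bm L}\big)\Big].\label{d}
\end{equation}
For $S=2$, $\av{\bm s\cdot\bm L}=\frac12\av{\bm S\cdot\bm L}=1,-\frac12,-\frac32$ for $J=3,2,1$, which gives Tab.~\ref{tab:spin}. For $J^{-+}\to\eta_c\,\chi_{cj}$ we have $\bm s=\bm S$, and $d'_{Jj}$ is given by \eqref{d} with $s_{Jj}=\delta_{Jj}$ and $\av{\bm s\cdot\bm L}=t_J$.

\section{Form factors}\label{app:ff}

\noindent{\bf Meson pairs.}
The annihilation operators of the two meson oscillators are $(\bm Z\pm\bm Y)/\sqrt2$, where $\bm Z$ and $\bm Y$ refer to oscillators of parameter $\gamma$ in $\bm z$ and $\bm y$. For one oscillator $\bm a$, the normalized $1P$, $2S$, $2P$ and $1F$ bras are $\langle0|$ times
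\begin{equation}
a_i,\qquad \bm a^2/\sqrt6,\qquad \bm a^2a_i/\sqrt{10},\qquad \epsilon_{ijk}a_ia_ja_k/\sqrt6,
\end{equation}
with $\epsilon$ symmetric, traceless and of unit norm. Only terms even in $\bm Y$ contribute to $G_z$ and $G_y$. They are
\begin{align}
(a):&\ \ Z_i/\sqrt2,&
(b):&\ \ \big[\bm Z^2Z_i+\bm Y^2Z_i+2(\bm Y\!\cdot\!\bm Z)Y_i\big]/\sqrt{80},\nonumber\\
(d):&\ \ \epsilon_{ijk}\big[Z_iZ_jZ_k+3Z_iY_jY_k\big]/\sqrt{48},&
(c):&\ \ \big[\bm Z^2Z_i+\bm Y^2Z_i-2(\bm Y\!\cdot\!\bm Z)Y_i\big]/\sqrt{48}.\label{pairs}
\end{align}

\noindent{\bf Integral over $\bm y$.}
With $\bm n=\hat{\bm q}$ and $C=(1-\tau^2)^{3/4}$, Gaussian integration gives
\begin{equation}
\langle0|e^{i\bm q\cdot\bm y}|g_\nu\rangle=Ce^{-s_y},\qquad
\langle0|Y_iY_j\,e^{i\bm q\cdot\bm y}|g_\nu\rangle=Ce^{-s_y}\big[\tau\delta_{ij}-2(1+\tau)s_y\,n_in_j\big].\label{yint}
\end{equation}

\noindent{\bf Integral over $\bm z$.}
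Here $s=s_z$. We use $\sum_Nt^NL_N^{3/2}(\xi)=(1-t)^{-5/2}e^{-\xi t/(1-t)}$ for the initial state. For the final state we use the same formula with $-t'$, which matches the phases in \eqref{pairs}. The integrand is then $z_iz_b\,e^{-\Lambda z^2+i\bm q\cdot\bm z}$, with
\begin{equation}
\Lambda=\frac{\gamma^2+\beta^2}{2r},\qquad r=\frac{(1-t)(1+t')}{\Delta},\qquad \Delta=1-\theta(t+t')+tt'.
\end{equation}
The result is
\begin{equation}
\sum_{N,N'}t^Nt'^{N'}\Big[\frac{(5/2)_N(5/2)_{N'}}{N!\,N'!}\Big]^{1/2}\langle N',i|e^{i\bm q\cdot\bm z}|\psi_{N,b}\rangle
=(1-\theta^2)^{5/4}\,\frac{e^{-rs}}{\Delta^{5/2}}\,\big(\delta_{ib}-2rs\,n_in_b\big).
\end{equation}
At $t'=0$, the coefficient of $t^N$ in $\Delta^{-5/2}e^{-rs}$ is $e^{-s}Q$. A factor $r$ acts as $-d/ds$, so a factor $r^k$ turns $Q$ into $Q_k$. The derivative in $t'$ at $t'=0$ multiplies $\Delta^{-5/2}e^{-rs}$ by $\frac52[(1+\theta)r-1]-(1+\theta)sr^2$, which turns $Q$ into $R$. Set
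\begin{equation}
\mathcal N=(1-\theta^2)^{5/4}\Big[\frac{N!}{(5/2)_N}\Big]^{1/2},\qquad
\mathcal F_{ib}[T]=e^{-s}\big[T\,\delta_{ib}-2s\,(T-T')\,n_in_b\big].
\end{equation}
Then
\begin{equation}
\langle0|Z_i\,e^{i\bm q\cdot\bm z}|\psi_{N,b}\rangle=\mathcal N\mathcal F_{ib}[Q],\qquad
\langle0|\bm Z^2Z_i\,e^{i\bm q\cdot\bm z}|\psi_{N,b}\rangle=2\,\mathcal N\mathcal F_{ib}[R].\label{zint}
\end{equation}
For the F wave we replace $\sqrt2\gamma z_i$ by $(\sqrt2\gamma)^3\epsilon_{ijk}z_iz_jz_k$ at $t'=0$, and use $\gamma^2/\Lambda=(1+\theta)r$. With $\epsilon_b=\epsilon_{ijb}n_in_j$,
\begin{equation}
\langle0|\epsilon_{ijk}Z_iZ_jZ_k\,e^{i\bm q\cdot\bm z}|\psi_{N,b}\rangle
=4\,\mathcal N(1+\theta)\,e^{-s}\big[s^2Q_3\,(\bm\epsilon\!\cdot\!\bm n)\,n_b-\tfrac32\,sQ_2\,\epsilon_b\big].\label{fint}
\end{equation}

\noindent{\bf Result.}
In $G_z$ we take \eqref{yint} at $q=0$. In $G_y$ we take \eqref{zint} and \eqref{fint} at $q=0$. With the entries of \eqref{Ttable}, channels $(a)$, $(b)$, $(c)$ have
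\begin{align}
G_z&=\sqrt{c/2}\;C\mathcal N\,\mathcal F_{ib}[T],\\
G_y&=\sqrt{c/2}\;C\mathcal N\,e^{-s_y}\big[(T(0)-e_0\,\omega s_y)\,\delta_{ib}-e_2\,\omega s_y\,(n_in_b-\tfrac13\delta_{ib})\big].
\end{align}
In the integral \eqref{master}, a harmonic of degree $\ell$ in $\bm n$ can be replaced by the same harmonic of $\hat{\bm p}$ times $P_\ell(\bm n\cdot\hat{\bm p})$. The amplitude is therefore proportional to $A_0\,\delta_{ib}+A_2(\hat p_i\hat p_b-\frac13\delta_{ib})$. Its square, summed over $i$ and averaged over $b$, is $A_0^2+\frac29A_2^2$. This gives \eqref{GS} and \eqref{GD}.

In channel $(d)$, $G_z$ is $C/\sqrt{48}$ times \eqref{fint}, and $G_y=-6\,C\mathcal N\,\omega s_y\,e^{-s_y}\epsilon_b/\sqrt{48}$. We write $(\bm\epsilon\cdot\bm n)\,n_b=H_b+\frac37\epsilon_b$, where $H_b$ has $\ell=4$. The sums of $\epsilon_b^2$ and $H_b^2$ over $b$ and the seven tensors $\epsilon$ are $14/15$ and $8/35$. Averaging over $b$ gives \eqref{GF}.

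\section{Evaluation of the momentum integrals}\label{app:int}

Write $s=\zeta q^2$, with the value of $\zeta$ appropriate to $s_z$ or $s_y$, and put
\begin{equation}
h=1+2\zeta\nu^2,\qquad \eta=1-\frac1h,\qquad X=\frac{\zeta p^2}{h^2},\qquad t=\frac X\eta .
\end{equation}
The product $w(\bm q-\bm p)\,e^{-s}$ equals $h^{-3/2}e^{-hX}$ times a normalized Gaussian of mean $\bm p/h$ and variance $\nu^2/h$ per component. Expanding this Gaussian in partial waves and integrating term by term, the average of $s^jP_\ell$ is
\begin{equation}
\mu_j^\ell=\eta^j\,t^{\ell/2}\,\frac{\Gamma\big(j+\frac{\ell+3}2\big)}{\Gamma\big(\ell+\frac32\big)}\;{}_1F_1\Big(\frac\ell2-j;\,\ell+\frac32;\,-t\Big).\label{mu}
\end{equation}
Hence
\begin{equation}
\av{s^j}^{z,y}_\ell=h^{-3/2}e^{-hX}\Big[4\pi\kappa\zeta\,\mu^\ell_{j-1}+8\pi\sigma\zeta^2\mu^\ell_{j-2}+D_{z,y}\,\mu^\ell_j\Big].\label{sj}
\end{equation}

The only divergent moment we need is $\mu^0_{-2}$. It enters the two terms of $A_0$ with the same coefficient $T(0)$, and their difference converges. If $q^{-4}$ is replaced by $q^{-4+\varepsilon}$, this difference is analytic for $\text{Re}\,\varepsilon>-1$, and \eqref{mu} has no pole at $j=-2$. We may therefore use \eqref{mu} in each term separately.

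The contiguous relation of ${}_1F_1$ gives
\begin{equation}
\mu^\ell_{j+1}=\big[X+(2j+\tfrac32)\eta\big]\mu^\ell_j-\big(j-\tfrac\ell2\big)\big(j+\tfrac{\ell+1}2\big)\eta^2\mu^\ell_{j-1}.
\end{equation}
Let $\varphi=t^{-1/2}e^{-t}\int_0^{\sqrt t}e^{\xi^2}d\xi$, which is Dawson's integral divided by its argument. All S- and D-wave moments follow from
\begin{equation}
\mu^0_0=1,\qquad \mu^0_{-1}=\frac{2\varphi}{\eta},\qquad \mu^2_1=X,\qquad \mu^2_0=1-\frac{3(1-\varphi)}{2t}.
\end{equation}

As an example, take the S wave of channel $(a)$ with $n=4$ and $\beta=0.45$ GeV. Then $\theta=0.4382$, $\tau=0.3088$ and
\begin{equation}
T-\tfrac23s\,(T-T')=0.5522+1.0478\,s+0.1597\,s^2-0.1188\,s^3-0.0197\,s^4 .
\end{equation}
In the $z$ term, $h=1.3798$, $X=0.8966$ and $\varphi=0.19149$. The prefactor in \eqref{sj} is $0.1791$, and the square bracket is $9.429$, $8.015$, $9.242$, $16.244$, $36.284$ GeV$^{-2}$ for $j=0,\dots,4$. In the $y$ term the prefactor is $0.2020$ and the bracket for $j=0$ is $7.714$ GeV$^{-2}$. Thus
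\begin{equation}
A_0=(2.227-0.860)~\text{GeV}^{-2},\qquad K=1.204\times10^{-3}~\text{GeV}^5,\qquad \Gamma_S=2.25~\text{MeV}.
\end{equation}
The remaining amplitudes follow by the same arithmetic and are collected in Tab.~\ref{tab:amp}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|rr|rr|rr|rr|c|}
\hline
&\multicolumn{2}{c|}{$(a)$}&\multicolumn{2}{c|}{$(b)$}&\multicolumn{2}{c|}{$(c)$}&\multicolumn{2}{c|}{$(d)$}&\\
$\beta$ (GeV)&$A_0$&$A_2$&$A_0$&$A_2$&$A_0$&$A_2$&$B_2$&$B_4$&$10^3\rho$\\ \hline
0.45&$1.367$&$-1.234$&$10.93$&$6.16$&$9.69$&$2.79$&$1.92$&$-0.15$&2.59\\
0.50&$1.472$&$-0.512$&$3.36$&$4.70$&$-2.46$&$2.09$&$1.43$&$-0.11$&2.99\\
0.60&$1.192$&$0.360$&$-5.74$&$1.07$&$-14.62$&$-0.18$&$0.44$&$0.00$&3.78\\
0.72&$0.612$&$0.578$&$-3.36$&$-1.19$&$-4.58$&$-1.16$&$-0.15$&$0.05$&4.72\\ \hline
\end{tabular}
\caption{\footnotesize Amplitudes (GeV$^{-2}$) and overlap probability (GeV$^3$) for $n=4$.}\label{tab:amp}
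\end{table}

\begin{thebibliography}{99}
\bibitem{LHCb} LHCb Collaboration, Sci. Bull. {\bf 65} (2020) 1983.
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. Lett. {\bf 131} (2023) 151902.
\bibitem{CMS} CMS Collaboration, \emph{Observation of a family of all-charm tetraquarks}, arXiv:2602.02252.
\bibitem{CMSspin} CMS Collaboration, Nature {\bf 648} (2025) 58.
\bibitem{source} H. Garcia Tecocoatzi, L. Maiani, E. Santopinto, V. Riquer and A. Rivero-Acosta, \emph{About All-Charm Tetraquarks in S and P Waves}, arXiv:2610.22914.
\bibitem{Becchi} C. Becchi, J. Ferretti, A. Giachino, L. Maiani and E. Santopinto, arXiv:2006.14388.
\bibitem{Chen} H.-X. Chen, W. Chen, X. Liu and S.-L. Zhu, Sci. Bull. {\bf 65} (2020) 1994, arXiv:2006.16027.
\bibitem{BS} T. Barnes and E. S. Swanson, Phys. Rev. D {\bf 46} (1992) 131.
\bibitem{Liu} M.-S. Liu, F.-X. Liu, X.-H. Zhong and Q. Zhao, Phys. Rev. D {\bf 109} (2024) 076017.
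\bibitem{WuZhu} W.-L. Wu and S.-L. Zhu, \emph{Fully charmed P-wave tetraquark resonant states in the quark model}, arXiv:2411.17962.
\bibitem{BBL} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D {\bf 51} (1995) 1125; Erratum {\bf 55} (1997) 5853.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110} (2024) 030001.
\bibitem{BGS} T. Barnes, S. Godfrey and E. S. Swanson, Phys. Rev. D {\bf 72} (2005) 054026.
\bibitem{WI} J. Weinstein and N. Isgur, Phys. Rev. D {\bf 27} (1983) 588.
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Rev. Lett. {\bf 66} (1991) 1130.
\bibitem{CW} P. Cho and M. B. Wise, Phys. Lett. B {\bf 346} (1995) 129, arXiv:hep-ph/9411303.
\bibitem{MPPR} L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Phys. Rev. D {\bf 71} (2005) 014028.
\bibitem{nodes} \emph{Node-Sensitive Decay Hierarchies in an All-Charm Tetraquark Radial Family}, arXiv:2612.50086.
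\bibitem{GMS} F.-K. Guo, U.-G. Mei{\ss}ner and C.-P. Shen, Phys. Lett. B {\bf 738} (2014) 172, arXiv:1406.6543.
\end{thebibliography}

\end{document}
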